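\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[Th]{Remark}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\var}{Var}

\begin{document}
\title[Relaxation time of anisotropic exclusion]{A short proof of the
uniform relaxation time bound for anisotropic simple exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caputo and Martinelli proved that the exclusion process on an $L\times H$
rectangle, with jumps biased by a parameter $q\in(0,1)$ between any two
sites of adjacent rows, has a spectral gap bounded below independently of
$L$, $H$ and the number of particles. We give an elementary, self-contained
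proof. Eigenfunctions that depend only on the row sums are handled by one
expansion of the square of the generator, which leaves an inequality for a
probability on $\{0,1\}^3$. All other eigenfunctions are handled by the
maximum principle. No induction or local limit theorem is needed. The
resulting bound, $q(1-q^2)^2/2400$, is optimal up to a universal factor.
\end{abstract}

\maketitle

\section{Introduction}

Ferromagnetic XXZ Hamiltonians with kink boundary conditions are unitarily
equivalent, up to sign, to generators of reversible asymmetric exclusion
processes \cite{A}. For the chain with spin $\frac12$ the gap was computed
by Koma and Nachtergaele \cite{KN}. Koma, Nachtergaele and Starr \cite{KNS}
showed that it is positive for each spin $S$, and conjectured that it grows
linearly in $S$. Caputo and Martinelli \cite{CM} derived this growth from a
uniform gap estimate for the process described below. Their proof adapts
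the recursion of Carlen, Carvalho and Loss \cite{CCL}; see \cite{C04} for a
general form of that scheme. It needs tail bounds, a local limit expansion,
a separate analysis of low densities, and results of \cite{CM02} to start
the induction. Here we prove the same theorem directly, without any of
these ingredients.

\subsection{Setup}
Fix $q\in(0,1)$ and integers $L\ge1$, $H\ge2$ and $1\le N\le LH-1$. Let
$\Lambda=\{1,\dots,L\}\times\{1,\dots,H\}$; the sites $(i,h)$ with a given
$h$ form \emph{row} $h$. Let $\Omega$ be the set of configurations
$\al\in\{0,1\}^\Lambda$ with $\sum_x\al_x=N$, and let $\nu$ be the
probability on $\Omega$ given by
\[
\nu(\al)\ \propto\prod_{(i,h)\in\Lambda}q^{2h\al_{(i,h)}}.
\]
We call $f:\Omega\to\mathbb R$ \emph{symmetric} if it is invariant under
all permutations of the sites within each row, that is, if it depends only
on the row sums.

\subsection{The process and main result}
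A \emph{bond at level $h$} is a pair $b=(x,y)$ with $x$ in row $h$ and $y$
in row $h+1$. Each level $h=1,\dots,H-1$ thus has $L^2$ bonds. Write
$\al^b$ for $\al$ with the values at $x$ and $y$ exchanged, and put
\[
c_b(\al)=q^{\al_x-\al_y},\qquad \nabla_bf(\al)=f(\al^b)-f(\al),\qquad
\cL_bf=c_b\nabla_bf .
\]
The generator is $\cL=\frac1L\sum_b\cL_b$. The detailed balance relation
$\nu(\al)c_b(\al)=\nu(\al^b)c_b(\al^b)$ gives
\begin{equation}\label{parts}
\nu[g\,\cL_bf]=-\tfrac12\,\nu[c_b\,\nabla_bg\,\nabla_bf].
\end{equation}
Hence $-\cL$ is self-adjoint and non-negative in $L^2(\nu)$. Its Dirichlet
form and its worst relaxation time are
\[
\cD(f,f)=\frac1{2L}\sum_b\nu\big[c_b(\nabla_bf)^2\big],\qquad
\gamma(L,H)=\sup_N\ \sup_{f\ne{\rm const}}\frac{\var_\nu(f)}{\cD(f,f)} .
\]
The following is \cite[Theorem 1.1]{CM}, with an explicit constant.

\begin{Th}\label{main}
For all $q\in(0,1)$, $L\ge1$ and $H\ge2$,
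\[
\gamma(L,H)\le\frac{2400}{q(1-q^2)^2}.
\]
\end{Th}

\begin{remark}
The condition $H\ge2$ is implicit in \cite{CM}, since a single row has no
bonds. We have not optimized the number $2400$, but the dependence on $q$
cannot be improved; see Section \ref{sharp}.
\end{remark}

\subsection{Applications}
Let $L=2S$ and $\Delta=(q+q^{-1})/2$. In each magnetization sector, the
spin-$S$ kink Hamiltonian on $H$ sites is unitarily equivalent to the
restriction of $-(S/\Delta)\cL$ to symmetric functions
\cite[Section 4]{CM}. Its gap is therefore at least
$Sq(1-q^2)^2/(2400\Delta)$, which is of order $S(\Delta-1)$ near the
isotropic point. Theorem \ref{main} is also the input for the lower bound
on the gap above diagonal interfaces in \cite[Section 5]{CM}. These
correspondences play no role in what follows.

\subsection{Some ideas for the proof of Theorem \ref{main}}
If $-\cL f=\lambda f$, then $\lambda\cD(f,f)=\nu[(\cL f)^2]$, and the right
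side is a sum over pairs of bonds. Bounding a gap in this way is classical:
see Bakry and \'Emery \cite{BE} for diffusions, Knabe \cite{K} and Fannes,
Nachtergaele and Werner \cite{FNW} for quantum chains, and Boudou, Caputo,
Dai Pra and Posta \cite{BCDP} for particle systems. For $L=1$ our
computation reduces to the usual estimate on the angle between neighbouring
projections, as in \cite{FNW}, and \eqref{bochner} below is a case of the
Bochner-type identity of \cite{BCDP}. The closest precedent is Caputo's
paper \cite{C08}, where squaring the generator replaces the recursion of
\cite{CCL} by a problem on three or four sites, for models on the complete
graph. His theorem on exclusion with site disorder assumes densities
bounded away from $0$ and $1$, which fails here as $H\to\infty$.

What we add is a way to close the estimate in the present model. For
symmetric $f$ we regard the energy of $f$ along the first column as a
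probability, and record under it the occupations of three sites next to the
active bond. Pairs of bonds with one common endpoint combine into a perfect
square in the law of these three bits. Pairs of disjoint bonds, which one
might be tempted to discard, supply two more squares. The three squares
cannot vanish together, and this produces the gap.

Section \ref{symm} carries out this computation. Section \ref{proof} treats
the remaining eigenfunctions and completes the proof.

\section{Spectral gap on symmetric functions}\label{symm}

\begin{Th}\label{symgap}
If $f\ne0$ is symmetric and $-\cL f=\lambda f$ with $\lambda>0$, then
$\lambda\ge q(1-q^2)^2/2400$.
\end{Th}

Fix such an $f$ throughout this section. For each bond $b$ define a measure
on $\Omega$ by
\[
M_b(E)=\tfrac12\,\nu\big[\one_E\,c_b(\nabla_bf)^2\big].
\]
Let $b_h=((1,h),(1,h+1))$. By symmetry $\cD(f,f)=L\sum_hM_{b_h}(\Omega)$.
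We normalize $f$ so that $\cD(f,f)=L$. Then
\[
P(h,\al)=M_{b_h}(\{\al\})
\]
is a probability on $\{1,\dots,H-1\}\times\Omega$. On this space consider
the variables
\[
\sigma=\al_{(2,h)},\qquad \tau=\al_{(2,h+1)},\qquad \tau'=\al_{(3,h+1)},
\]
where, if $L\le2$, sites outside $\Lambda$ count as empty. Set
$p_{ijk}=P(\sigma=i,\tau=j,\tau'=k)$ and
\[
X=P(\tau=0)+P(\sigma=1),\qquad Y=P(\sigma=0)+P(\tau=1),
\]
so that $X+Y=2$. Finally, for $u,v\ge0$ let
\[
\Phi(u,v)=q\big(\sqrt u-q^{-1}\sqrt v\,\big)^2=qu+q^{-1}v-2\sqrt{uv}.
\]

\subsection{The basic bound}

\begin{Le}\label{basic}
For every $L\ge1$,
\begin{equation}\label{key}
L\lambda\ \ge\ (q+q^{-1}-2)+(L-1)\,\Phi(X,Y)
+(L-1)^2\sum_{s=0,1}\Phi(p_{10s},p_{01s}).
\end{equation}
\end{Le}

\begin{proof}
The measure $M_b$ is carried by configurations that differ at the two
endpoints of $b$, and by detailed balance it is invariant under
$\al\mapsto\al^b$. So, given the configuration off $b$, the patterns
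$(1,0)$ and $(0,1)$ on $b$ each carry half of the mass. In particular, if
$x$ is either endpoint of $b$, $w$ is a site outside $b$, and the event $E$
depends only on sites outside $b$, then
\begin{equation}\label{half}
\nu\big[\one_E\,\one_{\{\al_x=\al_w\}}\,c_b(\nabla_bf)^2\big]=M_b(E).
\end{equation}

Put $I(b,b')=\nu[\cL_bf\,\cL_{b'}f]$. Then
\begin{equation}\label{square}
L\lambda=\lambda\,\cD(f,f)=\nu\big[(\cL f)^2\big]
=\frac1{L^2}\sum_{b,b'}I(b,b').
\end{equation}
Since $f$ is symmetric, $I(b,b')$ does not change when sites are relabelled
within rows. There are four kinds of ordered pairs $(b,b')$, and we
estimate the contribution of each kind to \eqref{square}.

\smallskip\noindent
(a) \emph{Equal bonds.} The rate $c_b$ equals $q$ on half of the mass of
$M_b$ and $q^{-1}$ on the other half. Thus
$I(b,b)=(q+q^{-1})M_b(\Omega)$, and the contribution is $q+q^{-1}$.

\smallskip\noindent
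(b) \emph{One common endpoint, same level.} At level $h$ there are
$L^2(L-1)$ pairs sharing only the lower endpoint. We may take
$b=b_h=(x,y)$ and $b'=(x,w)$ with $w=(2,h+1)$. The product
$\cL_bf\,\cL_{b'}f$ vanishes unless $\al_y=\al_w\ne\al_x$. In that case
$\nabla_{b'}f=\nabla_bf$ by symmetry, and both rates equal $q$ if $\al_w=0$
and $q^{-1}$ if $\al_w=1$. By \eqref{half},
\[
I(b,b')=q\,M_{b_h}(\al_w=0)+q^{-1}M_{b_h}(\al_w=1),
\]
whose sum over $h$ is $qP(\tau=0)+q^{-1}P(\tau=1)$. Pairs sharing only the
upper endpoint are equally many, and in the same way give
$qP(\sigma=1)+q^{-1}P(\sigma=0)$. The contribution is $(L-1)(qX+q^{-1}Y)$.

\smallskip\noindent
(c) \emph{One common endpoint, consecutive levels.} For each $h\le H-2$
there are $2L^3$ such pairs at levels $h$ and $h+1$. We may take
$b_h=(x,y)$ and $b_{h+1}=(y,z)$. The product $\cL_{b_h}f\,\cL_{b_{h+1}}f$
vanishes unless $\al_x=\al_z$, and then $c_{b_h}c_{b_{h+1}}=1$. With
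$E_{h,s}=\{\al_{(2,h+1)}=s\}$, the Cauchy--Schwarz inequality and
\eqref{half} give
\begin{align*}
|I(b_h,b_{h+1})|
&\le\sum_{s=0,1}\nu\Big[\one_{E_{h,s}}\one_{\{\al_x=\al_z\}}\,
\sqrt{c_{b_h}}\,|\nabla_{b_h}f|\,
\sqrt{c_{b_{h+1}}}\,|\nabla_{b_{h+1}}f|\Big]\\
&\le\sum_{s=0,1}\sqrt{M_{b_h}(E_{h,s})\,M_{b_{h+1}}(E_{h,s})}.
\end{align*}
The event $E_{h,s}$ means $\tau=s$ at level $h$, and $\sigma=s$ at level
$h+1$. Two more applications of Cauchy--Schwarz yield
\[
\sum_{h=1}^{H-2}|I(b_h,b_{h+1})|
\le\sqrt{P(\tau=0)P(\sigma=0)}+\sqrt{P(\sigma=1)P(\tau=1)}\le\sqrt{XY}.
\]
As $\sqrt{XY}\le1$, the contribution is at least
$-2L\sqrt{XY}\ge-2-2(L-1)\sqrt{XY}$.

\smallskip\noindent
(d) \emph{Disjoint bonds.} The two exchanges commute, and neither changes
the rate of the other. Applying \eqref{parts} to $b$ and then to $b'$, we
get
\begin{equation}\label{bochner}
I(b,b')=\tfrac14\,\nu\big[c_b\,c_{b'}(\nabla_{b'}\nabla_bf)^2\big]\ge0 .
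\end{equation}
We keep only the pairs at a common level. At level $h$ there are
$L^2(L-1)^2$ of them, and we may take $b=b_h$ and $b'=((2,h),(2,h+1))$. Let
$g=\sqrt{c_b/2}\;\nabla_bf$, so that $P(h,\al)=\nu(\al)g(\al)^2$. If
$(\sigma,\tau)=(1,0)$, then $c_{b'}(\al)=q$ and
$\nu(\al^{b'})=q^2\nu(\al)$. Hence, by \eqref{bochner} and detailed
balance,
\begin{align*}
I(b,b')=\tfrac12\,\nu\big[c_{b'}(\nabla_{b'}g)^2\big]
&=q\sum_{\al:\,(\sigma,\tau)=(1,0)}\nu(\al)\big(g(\al)-g(\al^{b'})\big)^2\\
&\ge q\sum_{\al:\,(\sigma,\tau)=(1,0)}
\Big(\sqrt{P(h,\al)}-q^{-1}\sqrt{P(h,\al^{b'})}\Big)^2 .
\end{align*}
Sum over $h$ and split according to the value $s$ of $\tau'$. The exchange
on $b'$ maps $\{(\sigma,\tau,\tau')=(1,0,s)\}$ bijectively onto
$\{(\sigma,\tau,\tau')=(0,1,s)\}$. By the triangle inequality in $\ell^2$,
the terms with $\tau'=s$ therefore add up to at least
$\Phi(p_{10s},p_{01s})$. The contribution is at least
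$(L-1)^2\sum_s\Phi(p_{10s},p_{01s})$.

\smallskip
Adding (a)--(d) gives \eqref{key}.
\end{proof}

We now deduce Theorem \ref{symgap}. Note that every term on the right of
\eqref{key} is non-negative.

\subsection{The case $L\le2$}
The first term of \eqref{key} is enough:
$\lambda\ge(1-q)^2/(2q)\ge q(1-q^2)^2/8$.

\subsection{The case $L\ge3$}
Write $\lambda=\frac23q\e^2$ with $\e>0$. It suffices to prove
$\e\ge(1-q^2)/40$, so we may assume $\e\le1$. Let $(u,v)$ be $(X,Y)$ or one
of the pairs $(2p_{10s},2p_{01s})$. By \eqref{key},
$\Phi(u,v)\le\frac32\lambda=q\e^2$, that is,
$|q^{-1}\sqrt v-\sqrt u|\le\e$. Since $u\le2$, this implies
$|q^{-2}v-u|\le\e(2\sqrt2+\e)\le4\e$. Thus
\begin{equation}\label{three}
|q^{-2}Y-X|\le4\e,\qquad |q^{-2}p_{01s}-p_{10s}|\le2\e\quad(s=0,1).
\end{equation}

We bound $r=P(\sigma=\tau)$ from both sides. First,
$X=r+2\sum_sp_{10s}$ and $Y=r+2\sum_sp_{01s}$, so
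\begin{equation}\label{small}
(q^{-2}-1)\,r=(q^{-2}Y-X)-2\sum_{s=0,1}(q^{-2}p_{01s}-p_{10s})\le12\e .
\end{equation}
Next, $P(\sigma=\tau')=r$ by the symmetry of $f$, and in particular
$p_{010}+p_{101}\le r$. Then \eqref{three} gives
\[
p_{100}+p_{011}\le(q^{-2}p_{010}+2\e)+q^2(p_{101}+2\e)\le q^{-2}r+4\e .
\]
The patterns $100$ and $011$ are the only ones in which $\sigma$ differs
from both $\tau$ and $\tau'$. Therefore
\begin{equation}\label{large}
1\le2r+p_{100}+p_{011}\le3q^{-2}r+4\e .
\end{equation}
Multiplying \eqref{large} by $1-q^2$ and using \eqref{small}, we obtain
$1-q^2\le36\e+4\e=40\e$. This proves Theorem \ref{symgap}.\qed

\section{Proof of Theorem \ref{main}}\label{proof}

Only one more fact is needed; it is proved just below.

\begin{Pro}\label{nonsym}
If $-\cL f=\lambda f$ and $f$ is not symmetric, then $\lambda\ge q$.
\end{Pro}

Since $H\ge2$, the bonds make $\Lambda$ a connected graph, so the process
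is irreducible on $\Omega$. By the spectral theorem,
$\sup_f\var_\nu(f)/\cD(f,f)=1/\lambda$, where $\lambda$ is the smallest
positive eigenvalue of $-\cL$. Take a corresponding eigenfunction. Apply
Theorem \ref{symgap} if it is symmetric, and Proposition \ref{nonsym} if it
is not. In both cases $\lambda\ge q(1-q^2)^2/2400$, whatever the value of
$N$. Theorem \ref{main} follows.\qed

\subsection{Proof of Proposition \ref{nonsym}}
There are two sites $x,x'$ in one row whose exchange $T:\Omega\to\Omega$
satisfies $g:=f-f\circ T\ne0$. Composition with $T$ commutes with $\cL$, so
$-\cL g=\lambda g$. Moreover $g\circ T=-g$, and $g$ vanishes wherever
$\al_x=\al_{x'}$. Let $\al$ maximize $g$. Then $g(\al)>0$, hence
$\al_x\ne\al_{x'}$, and all terms of the sum
\[
\lambda g(\al)=\frac1L\sum_bc_b(\al)\big(g(\al)-g(\al^b)\big)
\]
are non-negative. Fix a row adjacent to that of $x$ and $x'$. For each of
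its $L$ sites $y$, exactly one of $\al_x,\al_{x'}$ differs from $\al_y$.
Let $b$ be the bond joining that site to $y$. Then $\al^b$ takes equal
values at $x$ and $x'$, so $g(\al^b)=0$. These $L$ bonds are distinct and
have $c_b\ge q$, whence $\lambda g(\al)\ge q\,g(\al)$.\qed

\subsection{A remark on the dependence on $q$}\label{sharp}
Take $N=1$. For $L=H=2$, the function $\al_{(1,1)}-\al_{(2,1)}$ is an
eigenfunction of $-\cL$ with eigenvalue $q$. For $L=1$, the process is a
walk on $\{1,\dots,H\}$ with rates $q$ and $q^{-1}$. Its gap is
$q+q^{-1}-2\cos(\pi/H)$, which tends to $(1-q)^2/q$ as $H\to\infty$.
Consequently
\[
\sup_{L\ge1,\,H\ge2}\gamma(L,H)\ \ge\
\max\Big\{\frac1q,\frac{q}{(1-q)^2}\Big\}\ \ge\ \frac1{4q(1-q^2)^2}.
\]
So Theorem \ref{main} determines this supremum up to a factor independent
of $q$.

\end{document}
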